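\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title{\bf Growth rates for viscous Hamilton--Jacobi equations with a localized source}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how fast the solutions of $u_t=\Delta u+|\nabla u|^q+\beta f(x)$ grow in $\R^N$, $N\ge2$, when $f$ has compact support and positive mass. Above a threshold $\beta_c$ the growth is linear. Below it the solutions are bounded if $N\ge3$ and grow logarithmically if $N=2$, which disproves a conjecture of Castillo and Majdoub. At the threshold, the solutions of the superquadratic equation grow like a power of $t$, with logarithmic corrections in some cases. A second critical exponent $q_*=\sqrt N/(\sqrt N-1)$ separates a self-similar regime, with a universal constant, from a slower regime with an anomalous exponent.
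\end{abstract}

\section{Introduction.}

The viscous Hamilton--Jacobi equation
\begin{equation}\label{pde}
u_t=\Delta u+|\nabla u|^q+\beta f(x),\quad x\in\R^N,\ t>0,\qquad u(0,\cdot)=u_0,
\end{equation}
with $q>1$ and $\beta>0$, describes a surface fed at rate $\beta f$. It is also the Bellman equation of a controller who collects the reward $\beta f$ along a Brownian path and pays a multiple of $|v|^{q'}$, $q'=q/(q-1)$, for a drift $v$. For bounded Lipschitz data the solution is global, and the basic question is how fast it grows. When $-f$ is coercive, the answer is given by an ergodic problem, see Ichihara \cite{I12} and Barles, Quaas and Rodr\'{\i}guez-Paredes \cite{BQR}.

Less is known when the source is localized. Souplet and Zhang \cite{SZ} related boundedness to the existence of stationary solutions. Ichihara \cite{I13,I15} and Chasseigne and Ichihara \cite{CI} studied the ergodic problem and found a threshold $\beta_c$ below which the ergodic constant vanishes. For $q=2$, the function $e^u$ solves a linear equation, and a complete description is available, see Simon \cite{S} and Cranston et al.\ \cite{CKMV}. In particular, for smooth compactly supported $f\ge0$ and $\beta=\beta_c$, $e^u$ grows like $t^{1/2}$, $t/\log t$ and $t$ in dimensions $3$, $4$ and $N\ge5$.

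For general $q$, the closest work is that of Castillo and Majdoub \cite{CM}. For $\int f>0$, they proved that the growth is linear if $q\le q_c:=N/(N-1)$ or if the source is large, and that small solutions are bounded if $N\ge3$ and $q>q_c$. In the plane they obtained
\begin{equation}\label{cm}
\liminf_{t\to\infty}\frac{u(t,x)}{\log t}\ge\frac{\beta}{4\pi}\int f.
\end{equation}
The true rate for $N=2$, $q>2$ was left open. Their Conjecture 8.1, on the ergodic growth rate, would imply that it is always linear.

In this paper, we find the growth rate for every $N\ge2$ and every $\beta$, when $f$ has compact support and positive mass. We assume neither a sign nor a symmetry.

The first part concerns $\beta\ne\beta_c$. We show that $u/t$ converges to the ergodic constant, which is positive exactly when $\beta>\beta_c$. For $\beta<\beta_c$ the solution is bounded if $N\ge3$, while in the plane
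$$u(t,x)\sim\frac{\log t}{4\pi}\int\big(\beta f+|\nabla\phi|^q\big)$$
for a suitable stationary solution $\phi$. Thus the conjecture fails, and (\ref{cm}) has the right order but not the right constant. Sublinear growth for small $\beta$ can be deduced quickly from \cite{CI}; the point here is the exact rate.

The second part, which is the main one, concerns $\beta=\beta_c$. For $q_c<q<2$ the solution is still bounded. For $q>2$, set
\begin{equation}\label{exps}
\alpha=\frac{q-2}{q-1},\qquad \sigma=(N-1)(q-1)-\frac1{q-1},\qquad q_*=\frac{\sqrt N}{\sqrt N-1}.
\end{equation}
Then $\sigma>2$ if and only if $q>q_*$, which is automatic for $N\ge4$. We prove that $u$ grows like
\begin{equation}\label{rate}
\mathsf g(t)=\begin{cases}
t^{\alpha/2}, & q<q_*,\\
(t/\log t)^{\alpha/2}, & q=q_*,\ N=3,\\
(t/\log t)^{\alpha/2}(\log\log t)^{1-\alpha/2}, & q=q_*,\ N=2,\\
t^{\alpha/\sigma}, & q>q_*,\ N\ge3,\\
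t^{1/q}(\log t)^{1-1/q}, & q>q_*,\ N=2.
\end{cases}
\end{equation}
For $q\ne q_*$ the ratio $u/\mathsf g$ converges. The limit is independent of $f$ if $q<q_*$, and we give a formula for it if $q>q_*$. For $q=q_*$ we obtain the rate only up to constant factors. To our knowledge, no growth rate at the threshold was known for $q>2$.

The proofs rest on a stationary solution $\phi$ at the threshold for which
$$|\nabla\phi|^{q-2}=k|\phi|^{-1}+O(|\phi|^{-2})\qquad\text{as }|x|\to\infty,$$
with an explicit constant $k$. Barriers which are functions of $\phi$ then obey ordinary differential inequalities, although $\phi$ is not radial. The optimal drift associated with $\phi$ behaves at infinity like that of a Bessel process of dimension $2-\sigma$, and $q_*$ is the exponent beyond which the controlled process is positive recurrent. Barriers composed with an ergodic solution are used in \cite{BQR} for coercive potentials. The description of slow growth by a moving family of steady states is classical for semilinear equations, see Dold et al.\ \cite{DGLV}.

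Section 2 contains the comparison tools and the linear growth rate. In Section 3 we construct $\phi$ and treat $\beta<\beta_c$. Section 4 deals with the threshold.

\section{Barriers and the ergodic constant.}

Throughout, $N\ge2$ and $f$ is Lipschitz, supported in the open ball $B_{R_0}$, with $\int f>0$. For $u_0\in W^{1,\infty}$, problem (\ref{pde}) has a unique classical solution such that $u$ and $\nabla u$ are bounded on bounded time intervals \cite[Section 2]{CM}. By comparison, changing $u_0$ changes $u$ by a bounded amount. So we take $u_0=0$. We write
$$\Lambda_\beta[\psi]=\Delta\psi+|\nabla\psi|^q+\beta f.$$
The notation $u\sim g$ means that $\sup_x u(t,x)/g(t)\to1$ and that $u(t,x)/g(t)\to1$ locally uniformly in $x$, as $t\to\infty$. The notation $u\asymp g$ means that these ratios stay between two positive constants for large $t$. We fix a smooth nonincreasing $\chi$, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$.

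We shall use the gradient estimate of Lions \cite{L}, in the form given in \cite[Appendix]{LL}.

\begin{lemma}\label{grad}
Let $\e\ge0$, let $h$ be Lipschitz, and let $v\in C^2(B_2)$ solve $\e v=\Delta v+|\nabla v|^q+h$. Then $\sup_{B_1}|\nabla v|$ is bounded in terms of $N$, $q$ and the sup norms of $\e v$, $h$ and $\nabla h$.
\end{lemma}

By scaling, every solution of $\Lambda_\beta[\phi]=0$ in $\R^N$ satisfies
\begin{equation}\label{decay}
|\nabla\phi(x)|\le C|x|^{-1/(q-1)},\qquad |x|\ge2R_0.
\end{equation}

For $\e>0$, let $v_\e\in C^2\cap W^{1,\infty}$ be the solution of $\e v_\e=\Lambda_\beta[v_\e]$. It is the large time limit of the damped equation, which is a strict contraction in $L^\infty$, and $|\e v_\e|\le\beta\|f\|_\infty$. Write $f=f_1+f_2$, where $f_1\ge0$ and $f_2$ is bounded, compactly supported and of mean zero. Then $\|e^{t\Delta}f_2\|_\infty\le C(1+t)^{-(N+1)/2}$, and Duhamel's formula gives
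\begin{equation}\label{low}
u\ge-C_*,\qquad v_\e\ge-C_*,\qquad C_*:=\beta\int_0^\infty\|e^{t\Delta}f_2\|_\infty\,dt<\infty.
\end{equation}

\subsection{Barriers}

Our barriers $W$ are continuous, and $W_t$, $\nabla W$, $D^2W$ are locally bounded in the region where a differential inequality is imposed. Such inequalities are meant almost everywhere; they then hold in the viscosity sense as well.

\begin{lemma}\label{comp}
Let $W$ be a barrier on $[t_0,\infty)\times\R^N$, and let $\psi$ be a barrier which does not depend on $t$.

1) If $W$ is bounded below and $W_t\ge\Lambda_\beta[W]$, then $u\le W+\sup(u-W)(t_0,\cdot)$.

2) If $W$ is bounded above on bounded time intervals and $W_t\le\Lambda_\beta[W]$ in $\{W>0\}$, then $W\le u+C_*+\sup W^+(t_0,\cdot)$.

3) If $\psi\ge0$ and $\Lambda_\beta[\psi]\le\delta$ with $\delta\ge0$, then $u\le\psi+\delta t$.

4) If $\psi\le h$ with $h>0$, and $\Lambda_\beta[\psi]\ge\delta>0$ in $\{\psi>0\}$, then $u(t,\cdot)\ge\psi-C_*$ for $t\ge h/\delta$.
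\end{lemma}

\begin{proof}
On a bounded time interval, $u\pm\e(\sqrt{1+|x|^2}+Kt)$ is a strict supersolution, respectively subsolution, for $K$ large and all $\e\le1$. Using these as test functions gives 1) and 2). In 2), note that by (\ref{low}) the inequality can fail only where $W>0$. For 3) and 4), take $W=\psi+\delta t$ and $W=\psi-(h-\delta t)^+$.
\end{proof}

Let $\phi\in C^2(\R^N)$ and $s=-\phi$. If $y$ is a Lipschitz function with values in $[0,1]$ and $G'=-y$, then for any $\beta_0$
\begin{equation}\label{star}
\Lambda_\beta[G(s)]=y\,\Lambda_{\beta_0}[\phi]-y'|\nabla s|^2-(y-y^q)|\nabla s|^q+(\beta-y\beta_0)f,
\end{equation}
where $y$ and $y'$ are evaluated at $s(x)$. Unless stated otherwise, $G(s)=\int_s^\infty y$. When $\Lambda_\beta[\phi]=0$, we denote the linearized operator by
$$L=\Delta+b\cdot\nabla,\qquad b=q|\nabla\phi|^{q-2}\nabla\phi.$$
The drift $b$ is bounded by Lemma \ref{grad}. If $\Gamma'=p$, then
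\begin{equation}\label{lin}
L[\Gamma(s)]=|\nabla s|^2\big(p'-(q-1)|\nabla s|^{q-2}p\big)+\beta fp.
\end{equation}

\begin{lemma}\label{core}
Suppose that $\Lambda_\beta[\phi]=0$, that $s\to\infty$ as $|x|\to\infty$, and that $f=0$ and $\nabla s\ne0$ on $\{s\ge s_0\}$.

1) There is $\zeta_0\in C_c^\infty(\{s<s_0+1\})$ with $L\zeta_0\ge1$ on $\{s\le s_0\}$.

2) There are constants $K_1,C$ with the following property. Let $0<\delta\le1$ and $s_*>s_0+1$, and let $y=1$ on $(-\infty,s_0]$ and $y=0$ on $[s_*,\infty)$. If $\Lambda_\beta[G(s)]\ge K_1\delta$ on $\{s_0<s<s_*\}$, then
$$u(t,\cdot)\ge G(s)-C\qquad\text{for }t\ge\big(\max G(s)+C\big)/\delta.$$
\end{lemma}

\begin{proof}
For 1), cut off a large multiple of $e^{Bx_1}$, where $B>\|b\|_\infty$. For 2), put $\psi=G(s)+\delta\zeta_0$. By convexity,
$$\Lambda_\beta[\psi]\ge\Lambda_\beta[G(s)]+\delta\big(\Delta\zeta_0+y^{q-1}b\cdot\nabla\zeta_0\big).$$
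The right side is at least $\delta$ on $\{s<s_0\}$, and also on $\{s_0<s<s_*\}$ if $K_1$ is large. Since $\psi=0$ on $\{s\ge s_*\}$, Lemma \ref{comp} 4) applies.
\end{proof}

\subsection{Linear growth}

Define the ergodic constant
$$\lambda(\beta)=\inf\big\{\mu:\ \Lambda_\beta[\psi]\le\mu\text{ for some }\psi\in C^2(\R^N)\text{ with bounded gradient}\big\}.$$
Up to sign and normalization, it is the generalized principal eigenvalue of \cite{I15,CI}. We recall its elementary properties, following \cite{CI,CM}. It is convex and Lipschitz in $\beta$. If $\Lambda_\beta[\psi]\le\mu$, Young's inequality gives
\begin{equation}\label{test}
\int(\beta f-\mu)\varphi^{q'}\le C_q\int|\nabla\varphi|^{q'},\qquad 0\le\varphi\in C_c^\infty.
\end{equation}
Dilating $\varphi$ shows that $\lambda\ge0$, so $\lambda(0)=0$. Also $\lambda(\beta)>0$ for large $\beta$. Hence $\{\beta\ge0:\lambda(\beta)=0\}$ is an interval $[0,\beta_c]$ with $\beta_c<\infty$.

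If $q\le q_c$, then $q'\ge N$ and balls have zero $q'$-capacity, so (\ref{test}) gives $\beta_c=0$. If $q>q_c$, the function with gradient $-\e x(1+|x|^2)^{-q'/2}$ satisfies $\Lambda_\beta[\psi]\le0$ for suitable small $\e$ and $\beta$, so $\beta_c>0$.

\begin{theorem}\label{linear}{\bf (Linear rate)}
For every $\beta>0$, $\sup u(t,\cdot)/t\to\lambda(\beta)$ and $u(t,x)/t\to\lambda(\beta)$ locally uniformly. Moreover, every sequence $\e\to0$ has a subsequence along which $v_\e-v_\e(0)$ converges in $C^2_{\rm loc}$ to a solution $\phi_\beta$ of $\Lambda_\beta[\phi_\beta]=\lambda(\beta)$. The function $\phi_\beta$ is bounded above, and its gradient is bounded locally uniformly in $\beta$.
\end{theorem}

\begin{proof}
{\bf Step 1.} \emph{Upper bound.} Let $\Lambda_\beta[\psi]\le\mu$ with $\nabla\psi$ bounded, and put $s=-\psi$. Take $y=1$ up to $\max_{\bar B_{R_0}}s$, and then let $y$ decrease to $0$ with slope $-\delta$. By (\ref{star}), $\Lambda_\beta[G(s)]\le\mu+\delta\|\nabla\psi\|_\infty^2$. Lemma \ref{comp} 3) gives $\limsup u(t,x)/t\le\mu$, locally uniformly, and uniformly if $\psi$ is bounded above.

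{\bf Step 2.} \emph{Lower bound.} Put $\bar v_\e=\sup v_\e$. By Lemma \ref{grad}, $\nabla v_\e$ is bounded uniformly in $\e$. The maximum principle outside $B_{R_0}$ gives $\bar v_\e\le\max(0,\max_{\bar B_{R_0}}v_\e)$. With (\ref{low}), this yields $\bar v_\e\le v_\e(0)+C$. By Schauder estimates, along a subsequence, $\e\bar v_\e\to\mu$ and $v_\e-v_\e(0)\to\phi_\beta\le C$, with $\Lambda_\beta[\phi_\beta]=\mu$. Thus $\mu\ge\lambda(\beta)$.

The function $W=v_\e-\bar v_\e e^{-\e t}$ satisfies $W_t-\Lambda_\beta[W]=-\e W$. So Lemma \ref{comp} 2) gives
\begin{equation}\label{abel}
v_\e-\bar v_\e e^{-\e t}\le u(t,\cdot)+C_*.
\end{equation}
Taking $t=\theta/\e$ and using Step 1, we get $\mu(1-e^{-\theta})/\theta\le\lambda(\beta)$. Letting $\theta\to0$ shows that $\mu=\lambda(\beta)$. Therefore $\e\bar v_\e\to\lambda(\beta)$ without extraction, and (\ref{abel}) with $\e=\theta/t$ gives the lower bound. Step 1 with $\psi=\phi_\beta$ gives the assertion on the supremum.
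\end{proof}

\begin{remark}\rm
The limits of $u/t$ remain valid for all $f\in L^1\cap W^{1,\infty}$ of positive mass, which is the class of \cite{CM}. Indeed, such an $f$ is a uniform limit of our sources, and both $u/t$ and $\lambda$ are Lipschitz in $f$ for the sup norm.
\end{remark}

\section{Growth below the threshold.}

\subsection{The critical stationary solution}

Let $q>2$. Besides (\ref{exps}), we use the constants
$$a=N-2+\alpha,\qquad k=\frac a\alpha,\qquad \ell=k(q-1),\qquad m=\frac2{q-2}.$$
Note that $k=1$ if $N=2$ and $k>1$ if $N\ge3$, and that
\begin{equation}\label{rel}
\ell+1=\frac\sigma\alpha,\qquad m+2=\frac2\alpha,\qquad \ell-m-1=\frac{(q-1)(N-q'^2)}{\alpha}.
\end{equation}
So $\ell-m-1$ has the sign of $q-q_*$. The function $V(x)=\alpha^{-1}a^{1/(q-1)}|x|^\alpha$ satisfies
$$\Delta V=|\nabla V|^q,\qquad |\nabla V|^{q-2}=k/V,\qquad x\ne0.$$

\begin{proposition}\label{crit}
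Let $q>2$. There is a solution $\phi$ of $\Lambda_{\beta_c}[\phi]=0$ such that $s=-\phi\ge2$ and
\begin{equation}\label{key}
s=V+O(1),\qquad |\nabla s|^{q-2}=\frac ks+O\Big(\frac1{s^2}\Big)\qquad\text{as }|x|\to\infty.
\end{equation}
\end{proposition}

\begin{proof}
We write $r=|x|$ and regard $V$ also as a function of $r$.

{\bf Step 1.} \emph{Construction, and the bound $\phi\le-V+C$.} Let $\beta_c<\beta<\beta_c+1$, so that $\lambda(\beta)>0$. For $R>R_0$, let $\Psi_R$ be radial, equal to $-V$ for $r\le R$, with $\Psi_R'=-\chi(r/R)V'$. Then
$$\Delta\Psi_R+|\nabla\Psi_R|^q=(\chi^q-\chi)V'^q-R^{-1}\chi'V'\le CR^{\alpha-2},\qquad r>0.$$
Take $R$ so large that the right side is less than $\lambda(\beta)/2$. For small $\e$, the function $\phi_\beta-\Psi_R-\e r$ has no local maximum in $\{r>R_0\}$, and it tends to $-\infty$. So its maximum over $\{r\ge R_0\}$ is attained at $r=R_0$. Letting $\e\to0$ and $R\to\infty$, we get $\phi_\beta\le-V+C$, with $C$ independent of $\beta$. As $\beta\downarrow\beta_c$, a subsequence of $\phi_\beta$ converges in $C^2_{\rm loc}$ to a solution $\phi\le-V+C$.

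{\bf Step 2.} \emph{The bound $\phi\ge-V-C$.} We use barriers with infinite slope, as in \cite{LL}. Define a radial function $\Phi_R$ by
$$\Phi_R(R_0)=-V(R_0),\qquad \Phi_R'=-V'(r)\big(1-(r/R)^{a(q-1)}\big)^{-1/(q-1)}.$$
A direct computation gives $\Delta\Phi_R+|\nabla\Phi_R|^q=0$ for $R_0<r<R$. Since $q>2$, $\Phi_R$ is continuous up to $r=R$, where its slope is $-\infty$. Hence the maximum of $\Phi_R-\phi$ over the closed annulus is not attained at $r=R$. By the strong maximum principle, it is attained at $r=R_0$. Now let $R\to\infty$.

{\bf Step 3.} \emph{The gradient.} For $r>2R_0$, the bounded function $w=\phi+V$ solves $\Delta w+\tilde b\cdot\nabla w=0$, with $|\tilde b|\le C/r$ by (\ref{decay}). The interior gradient estimate on $B_{r/4}(x)$ gives $|\nabla w|\le C/r$. As $rV'=\alpha V$, we obtain $|\nabla s|=V'(1+O(1/s))$, and (\ref{key}) follows. Finally, we subtract a constant from $\phi$ to have $s\ge2$.
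\end{proof}

For this solution, we fix $s_0$ and $C_0$ such that $\kappa_\pm(z):=k/z\pm C_0/z^2\ge k/(2z)$ for $z\ge s_0$, and such that on $\{s\ge s_0\}$
\begin{equation}\label{kappa}
f=0,\qquad \kappa_-(s)\le|\nabla s|^{q-2}\le\kappa_+(s),\qquad |\nabla s|^2\asymp s^{-m}.
\end{equation}
If $y$ is replaced by $\tilde y=\chi(\cdot/R)y$ with $R>s_0$, then (\ref{star}) and $\chi^q\le\chi$ give
\begin{equation}\label{cut}
\Lambda_\beta[\tilde G(s)]\le\chi(s/R)\,\Lambda_\beta[G(s)]+CR^{-m-1}y(s)\,1_{\{R\le s\le2R\}}.
\end{equation}
Here $G$ may be any primitive of $-y$.

\subsection{Bounded solutions}

\begin{theorem}\label{bdd}{\bf (Boundedness)}
Let $N\ge3$ and $q>q_c$. If $\beta<\beta_c$, or if $\beta=\beta_c$ and $q<2$, then $u$ is bounded.
\end{theorem}

\begin{proof}
If $q<2$, the right side of (\ref{decay}) is integrable along rays. So $\phi_\beta$ is bounded, and Lemma \ref{comp} 3) applies to $\phi_\beta-\inf\phi_\beta$.

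Let $q\ge2$ and $\beta<\beta_c$. If $q>2$, take $s$ from Proposition \ref{crit} and $\kappa=\kappa_-$. If $q=2$, take $s=-\phi_{\beta_c}$, $s_0>\max_{\bar B_{R_0}}s$ and $\kappa=1$. Define
\begin{equation}\label{ysub}
y=\beta/\beta_c\ \text{ on }(-\infty,s_0],\qquad -y'=\kappa\,(y-y^q)\ \text{ on }(s_0,\infty).
\end{equation}
By (\ref{star}) with $\beta_0=\beta_c$, we have $\Lambda_\beta[G(s)]\le0$. The function $g=y^{1-q}-1$ solves $g'=(q-1)\kappa g$. So $y(z)\asymp e^{-z}$ if $q=2$, and $y(z)\asymp z^{-k}$ if $q>2$. Since $k>1$ and $s$ is bounded below, $G(s)$ is bounded, and Lemma \ref{comp} 3) concludes.
\end{proof}

\subsection{The plane}

\begin{theorem}\label{plane}{\bf (Logarithmic growth)}
Let $N=2$, $q>2$ and $0<\beta<\beta_c$. Then $M:=\int(\beta f+|\nabla\phi_\beta|^q)$ is finite and, for large $t$,
$$\frac M{4\pi}(\log t-\log\log t)-C(x)\le u(t,x)\le\frac M{4\pi}\log t+C,$$
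where $C(x)$ is locally bounded.
\end{theorem}

\begin{proof}
{\bf Step 1.} \emph{A rough bound.} The function $y$ of (\ref{ysub}) now satisfies $y(z)\asymp1/z$. By (\ref{cut}), $0\le\tilde G(s)\le C\log R$ and $\Lambda_\beta[\tilde G(s)]\le CR^{-m-2}$. Taking $R=t$ in Lemma \ref{comp} 3), we get $u\le C\log t$ for large $t$. Then (\ref{abel}) with $t=1/\e$ gives $\bar v_\e\le C\log(1/\e)$.

{\bf Step 2.} \emph{Behaviour of $\phi_\beta$ at infinity.} Outside $B_{R_0}$ we have $\e v_\e-\Delta v_\e\ge0$. Hence
$$v_\e(x)\ge c_\e\,\frac{K_0(\sqrt\e|x|)}{K_0(\sqrt\e R_0)},\qquad c_\e=\min_{|x|=R_0}v_\e,$$
where $K_0$ is the Macdonald function. We have $|c_\e|\le C\log(1/\e)$, and $K_0(z)+\log z$ converges as $z\to0$. Subtracting $c_\e$ and passing to the limit, we find $-C\log|x|\le\phi_\beta\le C$ for large $|x|$.

As in Step 3 of Proposition \ref{crit}, this implies $|\nabla\phi_\beta|\le C|x|^{-1}\log|x|$. Thus $\beta f+|\nabla\phi_\beta|^q=O(|x|^{-2-\e_0})$ for some $\e_0>0$. By Liouville's theorem, $\phi_\beta$ differs from the logarithmic potential of this function by a constant. For the rest of the proof, put $s=-\phi_\beta$ and $\omega=4\pi/M$. Then
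$$s=\frac2\omega\log|x|+O(1),\qquad |\nabla s|\asymp\frac1{|x|}.$$
So we can choose $s_0$ such that, on $\{s\ge s_0\}$,
$$f=0,\qquad |\nabla s|^2\asymp e^{-\omega s},\qquad (q-1)|\nabla s|^{q-2}\le\omega/2.$$

{\bf Step 3.} \emph{Sharp barriers.} For $y(z)=\min(1,(S-z)^+)$ with $S$ large, (\ref{star}) gives $\Lambda_\beta[G(s)]\le Ce^{-\omega S}$, and $G(s)\le S+C$. The choice $S=\omega^{-1}\log t$ yields the upper bound.

For the lower bound, take $y=1$ on $(-\infty,s_0]$ and $y(z)=\big(1-K\delta(e^{\omega z}-e^{\omega s_0})\big)^+$ beyond. Since $y-y^q\le(q-1)(1-y)$, we have, where $s>s_0$ and $y>0$,
$$\Lambda_\beta[G(s)]\ge\tfrac12K\delta\omega\,e^{\omega s}|\nabla s|^2\ge cK\delta.$$
Fix $K$ with $cK\ge K_1$. On compact sets, $G(s)=\omega^{-1}\log(1/\delta)+O(1)$, and the same holds for $\max G(s)$. We conclude by Lemma \ref{core} with $\delta=Ct^{-1}\log t$.
\end{proof}

\begin{remark}\rm
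For $N=2$ and $q>2$ we have $\beta_c>0$, so linear growth fails for all small sources. Since $\phi_\beta$ is not constant, $M>\beta\int f$ and the inequality (\ref{cm}) is strict.
\end{remark}

\section{Growth at the threshold.}

In this section $q>2$, $\beta=\beta_c$ and $\Lambda=\Lambda_{\beta_c}$. The function $s$ and the operator $L$ are associated with the solution of Proposition \ref{crit}.

\subsection{The order of growth}

For small $\delta>0$, set
$$S_\delta=\begin{cases}\delta^{-1/(m+1)},&q<q_*,\\ \big(\delta\log\frac1\delta\big)^{-1/(m+1)},&q=q_*,\\ \delta^{-1/\ell},&q>q_*,\end{cases}$$
and
$$\mathsf h(\delta)=\begin{cases}S_\delta,&N\ge3,\\ S_\delta\log\big(2+\delta^{-1}S_\delta^{-m-1}\big),&N=2.\end{cases}$$

\begin{lemma}\label{ode}
Let $\kappa$ be $\kappa_+$ or $\kappa_-$, and let $y$ solve
\begin{equation}\label{yode}
-y'=\kappa(z)(y-y^q)+\delta z^m,\quad z\ge s_0,\qquad 1-\delta\le y(s_0)\le1.
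\end{equation}
Then $y$ decreases to $0$ at a finite point $s_*$, and $\int_{s_0}^{s_*}y\asymp\mathsf h(\delta)$ as $\delta\to0$.
\end{lemma}

\begin{proof}
The first claim follows from $-y'\ge\delta z^m$. Define $S$ by $y(S)=1/2$. The function $g=y^{1-q}-1$ satisfies $0\le g(s_0)\le C\delta$ and
$$g'=(q-1)\kappa g+(q-1)\delta z^my^{-q}.$$
Moreover, $\exp\big((q-1)\int_{z_1}^{z_2}\kappa\big)\asymp(z_2/z_1)^\ell$. Integrating up to $S$, where $g=2^{q-1}-1$, we find that $S\to\infty$ and
$$\delta S^\ell\int_{s_0}^Sz^{m-\ell}\,dz\asymp1.$$
By (\ref{rel}), $S\asymp S_\delta$. For $S\le z<s_*$ we have $g(z)\ge c(z/S)^\ell$, and so $y(z)\le C(S/z)^k$. This proves the lemma if $N\ge3$.

Let $N=2$, so that $k=1$. Put $E(z)=\exp\int_S^z\kappa\asymp z/S$ and $D=\delta^{-1}S^{-m-1}$. Then
$$E(z)y(z)=\frac12+\int_S^zE\kappa y^q-\delta\int_S^zE(z')z'^m\,dz'.$$
The first integral lies between $0$ and a constant. The subtracted term is comparable to $D^{-1}((z/S)^{m+2}-1)$. Hence $(s_*/S)^{m+2}\le1+CD$, and $Ey\ge1/4$ as long as $(z/S)^{m+2}\le1+cD$. Therefore $\int_{s_0}^{s_*}y\asymp S\log(2+D)$.
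\end{proof}

\begin{theorem}\label{order}{\bf (Threshold rates)}
Let $q>2$ and $\beta=\beta_c$. Then $u\asymp\mathsf g$, where $\mathsf g$ is given by (\ref{rate}).
\end{theorem}

\begin{proof}
Take $y=1-\delta$ on $(-\infty,s_0]$, continue it by (\ref{yode}) with $\kappa_-$, and set $y=0$ beyond $s_*$. By (\ref{star}) and (\ref{kappa}), $\Lambda[G(s)]\le C\delta$ everywhere. Hence
$$u(t,\cdot)\le C\mathsf h(\delta)+C\delta t.$$
Next take $y=1$ on $(-\infty,s_0]$, and continue it in the same way with $\kappa_+$ and with $K\delta$ in place of $\delta$. Then $\Lambda[G(s)]\ge cK\delta$ on $\{s_0<s<s_*\}$. For $K$ large and fixed, Lemma \ref{core} gives
$$u(t,x)\ge c\,\mathsf h(\delta)-C(x)\qquad\text{for }t\ge C\mathsf h(\delta)/\delta.$$
The function $\mathsf h$ is regularly varying. So $u\asymp\mathsf h(\delta)$, where $\delta$ is determined by $\mathsf h(\delta)=\delta t$. Solving this relation with the help of (\ref{rel}) gives (\ref{rate}); recall that $\ell+1=q$ when $N=2$.
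\end{proof}

\subsection{The self-similar case}

Here $2<q<q_*$, so that $N\in\{2,3\}$ and $\ell<m+1$. The next lemma shows that an error on a compact set can be removed at an arbitrarily small cost elsewhere.

\begin{lemma}\label{null}
For all $s_1\ge s_0$ and $\e>0$, there is a compactly supported $\zeta\in W^{2,\infty}$ such that $L\zeta\ge1$ on $\{s\le s_1\}$ and $L\zeta\ge-\e$ everywhere.
\end{lemma}

\begin{proof}
Take $\zeta_0$ from Lemma \ref{core}, with $s_1$ in place of $s_0$. Let $p=0$ up to $s_1$. Continue it by $p'=(q-1)\kappa_+p+Kz^m$ on $[s_1,s_1+1]$, and then by $p'=(q-1)\kappa_+p-c\e z^m$ until it vanishes. This happens at a finite point, because $\int^\infty z^{m-\ell}dz=\infty$. Set $p=0$ afterwards. By (\ref{lin}) and (\ref{kappa}), $\zeta=\zeta_0-\int_s^\infty p$ has the required properties if $K$ is large and $c$ is small.
\end{proof}

\begin{theorem}\label{self}{\bf (Universality)}
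Let $2<q<q_*$ and $\beta=\beta_c$. Then $u\sim A_*t^{\alpha/2}$, where $A_*\in(0,\infty)$ depends only on $N$ and $q$.
\end{theorem}

\begin{proof}
{\bf Step 1.} \emph{Profiles.} For $A>0$, consider the system
\begin{equation}\label{prof}
G'=-y,\qquad -y'=\frac k\xi(y-y^q)+\frac\alpha2\Big(\frac\xi k\Big)^m(G+\xi y),
\end{equation}
with $G(0)=A$ and $1-y=O(\xi^{m+1})$. In terms of $w=1-y$ and $n(w)=k(y-y^q)-\ell w=O(w^2)$, it reads
$$w(\xi)=\xi^\ell\int_0^\xi z^{-\ell}\Big[\frac{n(w)}z+\frac\alpha2\Big(\frac zk\Big)^m\Big(A+\int_0^zw-zw\Big)\Big]dz.$$
Since $\ell<m+1$, this is a contraction on a ball for the norm $\sup|w|/\xi^{m+1}$, on a short interval. The solution satisfies $w>0$ for small $\xi>0$.

Let $(0,\xi_*)$ be the maximal interval on which $y>0$ and $G>0$. There $y$ decreases. If $\inf G>0$ on this interval, then $-y'\ge c\xi^m$. So at least one of the following holds:

(a) $\xi_*<\infty$ and $y(\xi_*)=0$;

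(b) $G(\xi)\to0$ as $\xi\to\xi_*$.

\noindent If $\xi_*<\infty$, we extend $G$ by the constant $G(\xi_*)\ge0$.

{\bf Step 2.} \emph{The residual.} Fix $0<\e<A$. Put $\rho=t^{\alpha/2}$, so that $\dot\rho=\frac\alpha2\rho^{-m-1}$, and let $U=\rho\,G(\xi)$ with $\xi=s/\rho$. For $\xi<\xi_*$, (\ref{star}) shows that $\mathcal R:=U_t-\Lambda[U]$ equals
$$\mathcal R=\dot\rho\,(G+\xi y)+\rho^{-1}y'|\nabla s|^2+(y-y^q)|\nabla s|^q-(1-y)\beta_cf.$$
If $|\nabla s|^{q-2}$ were exactly $k/s$, the first three terms would cancel by (\ref{prof}). On bounded intervals, $|y'|\le C\xi^m$ and $1-y\le C\xi^{m+1}$. Thus (\ref{key}) gives, for large $t$,
$$|\mathcal R|\le C_1\dot\rho/s,$$
on $\{\xi<\xi_*\}$ in case (a), and on $\{G(\xi)>\e\}$ in case (b). In case (a), we also have $\mathcal R=\dot\rho\,G(\xi_*)\ge0$ for $\xi>\xi_*$.

{\bf Step 3.} \emph{Barriers.} By Lemma \ref{null}, choose $\zeta$ with $L\zeta\ge1$ on $\{s\le2C_1/\e\}$ and $L\zeta\ge-\e/(4C_1)$ everywhere. On the support of $\zeta$ we have $y=1+O(\dot\rho)$, and $\ddot\rho=o(\dot\rho)$.

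In case (a), the function $W=U+\e\rho-C_1\dot\rho\,\zeta$ satisfies, for large $t$,
$$W_t-\Lambda[W]=\mathcal R+\e\dot\rho+C_1\dot\rho\,L\zeta+o(\dot\rho)\ge\tfrac\e4\dot\rho+o(\dot\rho)\ge0.$$
In case (b), the function $W=(U-\e\rho)^++C_1\dot\rho\,\zeta$ is positive exactly where $G(\xi)>\e$, for large $t$. The same computation gives $W_t\le\Lambda[W]$ there.

We apply Lemma \ref{comp} and let $\e\to0$. Case (a) implies $\limsup t^{-\alpha/2}\sup u(t,\cdot)\le A$. Case (b) implies $\liminf t^{-\alpha/2}u(t,x)\ge A$, locally uniformly.

Let $A_*$ be the infimum of the numbers $A$ for which (a) holds. It depends only on $N$ and $q$. Every $A<A_*$ satisfies (b), so $t^{-\alpha/2}u\to A_*$. By Theorem \ref{order}, $0<A_*<\infty$.
\end{proof}

\subsection{The anomalous case}

Now $q>\max(2,q_*)$, so that $\ell>m+1$. We use the following form of Has'minskii's theorem, see \cite[Chapters 2 and 4]{BKRS}. Suppose that $b$ is bounded and continuous, and that some $\Gamma\in C^2$ satisfies $\Gamma\to\infty$ and $L\Gamma\to-\infty$ at infinity. Then there is exactly one probability measure $\pi$ with $\int L\zeta\,d\pi=0$ for all $\zeta\in C_c^\infty$, and $L\Gamma\in L^1(\pi)$.

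For $0<\theta<\min(1,\ell-m-1)$, let $p_\pm(z)=z^\ell(1\pm z^{-\theta})$, and let $\Gamma_\pm$ be primitives of $p_\pm$. By (\ref{lin}) and (\ref{key}),
\begin{equation}\label{lyap}
L[\Gamma_\pm(s)]=\mp\theta k^m s^{\ell-m-1-\theta}(1+o(1))\qquad\text{as }|x|\to\infty.
\end{equation}
So $\pi$ exists and $s^{\ell-m-1-\theta}\in L^1(\pi)$. Since $L[s^{\ell+1}]=O(s^{\ell-m-2})$, we may define
$$J=\frac1{\ell+1}\int L[s^{\ell+1}]\,d\pi.$$

\begin{lemma}\label{corr}
For every $\e>0$, there are $\zeta_\pm\in C_c^\infty$ such that the functions $\eta_\pm=\Gamma_\pm(s)+\zeta_\pm$ satisfy $L\eta_+\le J+\e$ and $L\eta_-\ge J-\e$.
\end{lemma}

\begin{proof}
We have $|L[s^{\ell+1-\theta}\chi(s/R)]|\le Cs^{\ell-m-1-\theta}$, uniformly in $R\ge1$. By dominated convergence, $\int L[s^{\ell+1-\theta}]\,d\pi=0$. Hence $\int L[\Gamma_\pm(s)]\,d\pi=J$.

It now suffices to show that, for a continuous $h$ tending to $-\infty$,
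$$P(h):=\inf_{\zeta\in C_c^\infty}\sup\,(h+L\zeta)\le\int h\,d\pi,$$
and to apply this to $h=\pm L[\Gamma_\pm(s)]$. The functional $P$ is finite and sublinear on $C(\R^N\cup\{\infty\})$. Put $h_n=\max(h,-n)$. The Hahn--Banach theorem gives a linear functional $\varpi\le P$ with $\varpi(h_n)=P(h_n)$. It is a probability measure which annihilates every $L\zeta$. By uniqueness, it is a convex combination of $\pi$ and the Dirac mass at infinity. Thus $P(h)\le P(h_n)\le\int h_n\,d\pi$, and we let $n\to\infty$.
\end{proof}

Put $Y(\xi)=(1+\xi^\ell)^{-1/(q-1)}$. For $N\ge3$, let $\Theta(\xi)=\int_\xi^\infty Y$.

\begin{theorem}\label{anom}{\bf (Anomalous growth)}
Let $q>\max(2,q_*)$ and $\beta=\beta_c$. Then $J>0$ and
$$u\sim\Big(\frac{\ell+1}{q-1}\,J\,I^\ell\,t\Big)^{\alpha/\sigma},\qquad I=\begin{cases}\Theta(0),&N\ge3,\\ \big(\frac\alpha2-\frac1q\big)\log t,&N=2.\end{cases}$$
If $N\ge3$, then with $\rho(t)=\big(\frac{(\ell+1)Jt}{(q-1)I}\big)^{\alpha/\sigma}$,
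$$\sup_{x\in\R^N}\Big|\frac{u(t,x)}{\rho(t)}-\Theta\Big(\frac{V(x)}{\rho(t)}\Big)\Big|\longrightarrow0.$$
\end{theorem}

\begin{proof}
{\bf Step 1.} \emph{Approximate steady states.} Fix $\e>0$ and take $\eta_\pm$ from Lemma \ref{corr}. For large $\rho$, put
$$\mu=\frac{\rho^{-\ell}}{q-1},\qquad y_\pm(z)=\big(1+\rho^{-\ell}p_\pm(z)\big)^{-1/(q-1)},\quad z\ge2.$$
Dropping the signs, we have
$$-y'=\mu p'y^q,\qquad y-y^q=(q-1)\mu p\,y^q,\qquad \partial_\rho y=\frac k\rho(y-y^q)\ge0.$$
Let $G'=-y$ and $W=G(s)+\mu\zeta$. By (\ref{star}) and (\ref{lin}),
\begin{equation}\label{res}
\Lambda[W]=\begin{cases}\mu\,y^qL\eta&\text{outside the supports of $f$ and $\zeta$},\\ \mu L\eta+O(\mu^2)&\text{on each fixed compact set}.\end{cases}
\end{equation}

{\bf Step 2.} \emph{Upper bound for $N\ge3$.} Take $G(z)=\int_z^\infty y$. By dominated convergence, $G(z)=\rho\,\Theta(z/\rho)+o(\rho)$, uniformly in $z\ge2$. The derivative $\partial_\rho G(z)$ is nonnegative and decreasing in $z$. For fixed $z$, it tends to
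$$k\int_0^\infty(Y-Y^q)\,d\xi=-\int_0^\infty\xi Y'\,d\xi=I.$$
Given $j>0$, let $\rho=\rho_j(t)$ solve $I\dot\rho=j\mu$ with $\rho(0)=0$. Then $\dot\mu=o(\mu)$. Hence $W_t=j\mu(1+o(1))$ on compact sets, and $0\le W_t\le j\mu(1+o(1))$ uniformly outside the support of $\zeta$.

Let $j>\max(J+\e,0)$. By (\ref{lyap}), $L\eta_+\le0$ outside a compact set, and there $\Lambda[W_+]\le0\le\partial_tW_+$. On this compact set, $\Lambda[W_+]\le\mu(J+\e+o(1))\le\partial_tW_+$ for large $t$. Lemma \ref{comp} gives $u\le W_++C$. If $J\le0$, then $j$ could be arbitrarily small, contradicting Theorem \ref{order}. So $J>0$.

{\bf Step 3.} \emph{Lower bound for $N\ge3$.} Let $0<j<J-\e$, and consider $W_--\e\rho$. Where it is positive, we have $s\le C_\e\rho$ and hence $y^q\ge c_\e>0$. By (\ref{lyap}), $c_\e L\eta_-\ge2j$ outside a compact set. So (\ref{res}) gives $\Lambda[W_-]\ge\partial_tW_-$ in the positivity set for large $t$, both outside and inside this compact set. Therefore $u\ge W_--\e\rho-C$.

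We let $\e\to0$ and $j\to J$ in Steps 2 and 3. Since $s=V+O(1)$ and $\Theta$ is Lipschitz, this proves the theorem for $N\ge3$.

{\bf Step 4.} \emph{The plane.} Here $k=1$ and $\ell+1=q$. The function $y$ is not integrable, and we truncate it at $R=\rho^\Xi$ with $\Xi>1$. Put $\mathcal I=(\Xi-1)\log\rho$. For $z\ge\rho$,
$$y(z)=\frac\rho z\Big(1+O(z^{-\theta})+O\big((\rho/z)^\ell\big)\Big).$$
Let $G(z)$ be either $\int_z^Ry$ or $\int_z^\infty y\,\chi(\cdot/R)$. In both cases, for fixed $z$,
$$G(z)=\rho\,(\mathcal I+O(1)),\qquad \partial_\rho G(z)=\mathcal I+O(1),$$
and $\partial_\rho G$ is nonnegative and nonincreasing in $z$ on $\{G>0\}$. For large $t$, let $\rho$ solve $\mathcal I\dot\rho=j\mu$. Then $\mathcal I\sim q^{-1}(\Xi-1)\log t$ and
\begin{equation}\label{height}
\rho\,\mathcal I\sim\Big(\frac q{q-1}\,j\,\mathcal I^{\ell}\,t\Big)^{1/q}.
\end{equation}
Set $\Xi_0=q/(m+2)=q\alpha/2$, which exceeds $1$ because $q>q_*$.

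For the upper bound, take $\Xi>\Xi_0$, $j>\max(J+\e,0)$ and
$$W=\int_s^\infty y_+\,\chi(\cdot/R)+\mu\zeta_++\e\rho\,\mathcal I.$$
By (\ref{cut}), the truncation creates an error $O(\rho R^{-m-2})=o(\mu)$. It is absorbed by $\partial_t(\e\rho\mathcal I)\ge\e j\mu$. So $W$ is a supersolution for large $t$, as in Step 2, and again $J>0$.

For the lower bound, take $\theta$ small, $\Xi=q/(m+2+2\theta)>1$, $0<j<J-\e$ and
$$W=\int_s^Ry_-+\mu\zeta_-.$$
For large $t$, this function is positive exactly on $\{s<R\}$. On $\{s\le\rho\}$ we argue as in Step 3. On $\{\rho<s<R\}$, (\ref{lyap}) gives
$$y^qL\eta_-\ge c(\rho/s)^{\ell+1}s^{\ell-m-1-\theta}\ge c\,\rho^qR^{-m-2-\theta}\longrightarrow\infty.$$
So $W$ is a subsolution in its positivity set for large $t$.

The number $J$ does not depend on $\theta$. We conclude by letting $\e\to0$, $j\to J$ and $\Xi\to\Xi_0$ in (\ref{height}), since $(\Xi_0-1)/q=\alpha/2-1/q$.
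\end{proof}

\begin{remark}\rm
For $N\ge3$, the profile in Theorem \ref{anom} lives on the scale $|x|\asymp t^{1/\sigma}$, which is much smaller than $\sqrt t$. Its constant does depend on $f$. Indeed, replacing $f$ by $R^{-q'}f(\cdot/R)$ preserves $\beta_c$ and replaces $u$ by $R^\alpha u(t/R^2,x/R)$. This multiplies the constant by $R^{\alpha(1-2/\sigma)}$.
\end{remark}

\end{document}
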